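\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ve}{\mathcal V}
\newcommand{\Ric}{\mathfrak{Ric}}
\newcommand{\para}{\mathbin{\!/\mkern-5mu/\!}}

\begin{document}

\title[Integration by parts from one commutation rule]{Integration by parts and
quasi-invariance on foliated manifolds from one commutation rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Horizontal Wiener measure, integration by parts, quasi-invariance,
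Riemannian foliation, Bott connection}
\subjclass{Primary 58J65; Secondary 60H07, 53C12, 53C17}

\begin{abstract}
We give a short proof of the integration by parts formula of Baudoin, Feng and
Gordina for the horizontal Wiener measure of a totally geodesic Riemannian
foliation. It consists of one commutation rule for the Bott connection, used
twice, followed by It\^o's isometry. No Weitzenb\"ock formula, auxiliary
connection or damped parallel transport is needed. The same rule, together with
one It\^o equation in a Hilbert space, gives their quasi-invariant flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Integration by parts on the path space of a compact Riemannian manifold goes back
to J.-M.~Bismut \cite{Bismut} and B.~Driver \cite{Driver92}. Driver derived it
from the quasi-invariance of the Wiener measure under a flow, whose construction
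was later revisited in \cite{Hsu95, ES, Norris, Aboulalaa, Bailleul}. F.~Baudoin,
Q.~Feng and M.~Gordina \cite{BFG} extended both results to the horizontal Brownian
motion of a totally geodesic Riemannian foliation. There the natural connection,
the Bott connection, has a torsion which is not skew-symmetric, and an admissible
variation has a vertical part given by a stochastic integral of this torsion.

The integration by parts formula is proved in \cite{BFG} through a family of
connections $\nabla^\varepsilon$, their adjoints, and the Weitzenb\"ock formulas of
\cite{BKW}. These give a damped parallel transport and a formula for a damped
derivative. The parameter $\varepsilon$ is then removed by rotation invariance,
and several times are handled by induction. L.-J.~Cheng, E.~Grong and A.~Thalmaier
\cite{CGT} treat more general sub-Riemannian structures without the parameter
$\varepsilon$. They also first prove a formula for a damped gradient, defined by
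the adjoint connection, and then convert it. Alternatively one can rotate and
shift the driving noise, apply Girsanov's theorem and differentiate the It\^o map,
as outlined for deterministic directions in \cite[Section 4.3]{BFG}.

All of these steps can be omitted. We differentiate the martingale
$\E(F\mid\mathcal B_s)$ in the given direction and compute the drift of the
result. The torsion cancels at first order, before any It\^o correction is taken.
Hence it is never differentiated, and the only trace that appears is the Ricci
curvature.

The ingredients have a history. Martingale proofs of integration by parts are due
to K.~D.~Elworthy and X.-M.~Li \cite{EL}, among others; see also
\cite{Driver97} and \cite[Chapter 8]{HsuBook}. The closest Riemannian computation
to ours is the evolution equation of R.~Haslhofer and A.~Naber \cite{HN} for the
parallel gradient of a martingale. The cancellation of torsion is also what
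underlies the use of adjoint connections in \cite{Driver92, ELL}, and the structure
equations are the usual tool for varying the development map
\cite{Bismut, Driver92, CM}. For the flow, the differential equations for rotation
and drift come from \cite{Driver92, Hsu95}, and solving for a whole flow line at
once is in the spirit of \cite{ES, Norris}. Our contribution is the shorter
argument, and the theorems are those of \cite{BFG}.

\subsection{Main results and organization of the paper}

Let $(\M,g,\mathcal F)$ be a compact connected Riemannian manifold with a totally
geodesic, bundle-like foliation. Let $W$ be the horizontal Brownian motion started
at $x$, with law $\mu_W$ and anti-development $B$. We write $\para_{0,s}$ for the
parallel transport of the Bott connection along $W$, $T$ for its torsion, and
$\Ric_\Ho$ for its horizontal Ricci curvature. A \emph{tangent process} is a
$T_x\M$-valued process
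\[
v_s=h_s+\int_0^s \para_{0,r}^{-1}\,T(\para_{0,r}\circ dB_r,\para_{0,r}h_r),
\]
where $h=v_\Ho$ is adapted, horizontal and absolutely continuous, with $h_0=0$ and
$\E\int_0^1|h'_s|^2ds<\infty$. For a smooth cylinder function
$F=f(W_{s_1},\dots,W_{s_\ell})$, put
\[
\mathbf D_vF=\sum_{j=1}^\ell
\big\langle d_jf(W_{s_1},\dots,W_{s_\ell}),\para_{0,s_j}v_{s_j}\big\rangle .
\]
The main result is the formula for directional derivatives of
\cite[Section 5.2]{BFG}.

\begin{theorem}\label{intro 1}
For every smooth cylinder function $F$ and every tangent process $v$,
\[
\E(\mathbf D_vF)=\E\left(F\int_0^1\Big\langle v_\Ho'(s)
+\frac12\para_{0,s}^{-1}\Ric_\Ho\para_{0,s}v_\Ho(s),\,dB_s\Big\rangle\right).
\]
\end{theorem}

We also prove the quasi-invariance theorem \cite[Theorem 2]{BFG}, whose proof there
is referred to the Picard iteration of \cite{Hsu95}.

\begin{theorem}[Theorem \ref{t.flow}]\label{intro 2}
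If $h$ is deterministic, the vector field $s\mapsto\para_{0,s}v_s$ generates a
$\mu_W$-a.s.\ defined flow $\{\zeta_t,\ t\in\R\}$ on the path space of $\M$, and the
law of every $\zeta_t$ is equivalent to $\mu_W$.
\end{theorem}

Section \ref{s.geometry} fixes the geometric notation, and Section \ref{s.calculus}
contains the commutation rule. Theorem \ref{intro 1} is proved in Section
\ref{s.IBP}. Section \ref{s.QI} proves Theorem \ref{intro 2} and plays no part in
the proof of Theorem \ref{intro 1}. No result of \cite{BFG} or \cite{CGT} is used,
and the horizontal bundle need not be bracket-generating. The damped formula, an
intermediate step in \cite{BFG}, is bypassed.

\section{Geometric preliminaries}\label{s.geometry}

\subsection{Bott connection}

Let $\Ve$ be the bundle tangent to the leaves, of rank $m$, and let
$\Ho=\Ve^\perp$, of rank $n$. The Bott connection is defined from the Levi-Civita
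connection $\nabla^g$ as follows. For $X,Y$ horizontal and $Z,Z'$ vertical,
\[
\nabla_XY=(\nabla^g_XY)_\Ho,\quad \nabla_ZY=[Z,Y]_\Ho,\quad
\nabla_XZ=[X,Z]_\Ve,\quad \nabla_ZZ'=(\nabla^g_ZZ')_\Ve .
\]
It preserves $\Ho$ and $\Ve$. It is metric because the foliation is bundle-like and
totally geodesic \cite[Chapter 5]{Tondeur}. From the definition, its torsion is
$T(X,Y)=-[X_\Ho,Y_\Ho]_\Ve$ for arbitrary $X,Y$. Thus $T$ takes vertical values and
vanishes when an argument is vertical.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. In a horizontal orthonormal frame
$X_1,\dots,X_n$, the horizontal Laplacian and the horizontal Ricci curvature are
\[
Lf=\sum_{i=1}^n\nabla^2f(X_i,X_i),\qquad
\Ric_\Ho Y=\sum_{i=1}^nR(Y,X_i)X_i\in\Ho .
\]

\begin{lemma}\label{l.basic}
If $Z$ is vertical and $X,Y$ are horizontal, then $R(Z,X)Y=0$. In particular,
$\Ric_\Ho$ vanishes on $\Ve$.
\end{lemma}

\begin{proof}
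Locally the leaves are the fibers of a Riemannian submersion, and we may take $X,Y$
basic, that is, horizontal lifts of vector fields on the base. The bracket of a
vertical field with a basic field is vertical, so basic fields are parallel in
vertical directions. The field $\nabla_XY$ is basic \cite[Lemma 1]{ONeill}. Hence
$\nabla_Z\nabla_XY$, $\nabla_X\nabla_ZY$ and $\nabla_{[Z,X]}Y$ all vanish.
\end{proof}

\subsection{Horizontal frame bundle}

Let $\pi:P\to\M$ be the bundle of isometries $u:\R^n\times\R^m\to T_y\M$ which map
$\R^n$ to $\Ho_y$ and $\R^m$ to $\Ve_y$. It is compact, and its structure group is
$O(n)\times O(m)$.

\begin{notation}
For $b\in\R^{n+m}$, let $H_b$ be the vector field on $P$ whose value at $u$ is the
$\nabla$-lift of $ub$. With $e_1,\dots,e_n$ the standard basis of $\R^n$, put
$A_i=H_{e_i}$ and $\mathcal L=\sum_iA_i^2$. Sums over $i$ run from $1$ to $n$. For
$Q\in\mathfrak{so}(n)\oplus\mathfrak{so}(m)$, put
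$Q^*(u)=\frac d{dt}\big|_{t=0}ue^{tQ}$. Tensors are read in the frame:
\[
T_u(b,c)=u^{-1}T(ub,uc),\quad R_u(b,c)=u^{-1}R(ub,uc)u,\quad
\Ric_u=u^{-1}\Ric_\Ho u .
\]
\end{notation}

The structure equations of a linear connection \cite[Chapter III]{KN} read
\begin{equation}\label{e.structure}
[H_b,H_c]=-H_{T(b,c)}-R(b,c)^*,\qquad [Q^*,H_b]=H_{Qb}.
\end{equation}
We identify a function $f$ on $\M$ with $f\circ\pi$. Then $H_bf(u)=df(ub)$,
$\mathcal Lf=Lf$ and $Q^*f=0$. Consequently,
\begin{equation}\label{e.rotation}
Q^*A_if=H_{Qe_i}f,\qquad f\in C^\infty(\M).
\end{equation}

\section{Horizontal calculus of variations}\label{s.calculus}

\subsection{Tangent processes}

Let $B$ be the coordinate process on $W_0(\R^n)$, the space of continuous paths
$[0,1]\to\R^n$ starting at $0$. Let $\Pb$ be the Wiener measure and $(\mathcal B_s)$
the completed filtration. Fix $u_0\in P$ above $x$, and use it to identify $T_x\M$
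with $\R^{n+m}$.

Suppose $z$ is a continuous semimartingale in $\R^n$ with $z_0=0$ and
$d\langle z^i,z^j\rangle=\delta_{ij}\,ds$. Its \emph{development} $U=U(z)$ solves
\begin{equation}\label{e.development}
dU_s=\sum_iA_i(U_s)\circ dz^i_s,\qquad U_0=u_0 .
\end{equation}
For $z=B$, the horizontal Brownian motion is $W=\pi(U)$, and $\para_{0,s}=U_s$.
Semimartingales other than $B$ are needed only in Section \ref{s.QI}.

\begin{definition}
For an adapted absolutely continuous process $h$ in $\R^n$ with $h_0=0$, put
\[
v_s=\tau_h(z)_s=h_s+\int_0^sT_{U_r}(\circ dz_r,h_r),\qquad
k_s=h'_s+\frac12\Ric_{U_s}h_s .
\]
If $z=B$ and $\E\int_0^1|h'_s|^2ds<\infty$, we call $v$ a \emph{tangent process}.
\end{definition}

Since $T$ is vertical-valued and ignores vertical arguments, this definition is
equivalent to
\begin{equation}\label{e.tangent}
dv=h'\,ds+T_U(\circ dz,v),\qquad v_0=0,
\end{equation}
which is the form used in \cite{BFG}. The transport $\widehat\Theta^\varepsilon_s$
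used there equals $\para_{0,s}$, because its connection agrees with $\nabla$ in
horizontal directions. In It\^o form, $v-h$ has a diffusion coefficient and a drift
bounded by $C|h|$. So, by Doob's inequality, a tangent process satisfies
\begin{equation}\label{e.integrable}
\E\sup_{s\leqslant1}|v_s|^2<\infty,\qquad \E\int_0^1|k_s|^2ds<\infty .
\end{equation}

\subsection{The commutation rule}

All functions below are evaluated at $U_s$. In an expression such as $H_v\varphi$
or $A_iH_v\varphi$, the vector $v=v_s$ is inserted after the derivatives are taken.

\begin{lemma}\label{l.key}
For every $\varphi\in C^\infty(P)$,
\[
d(H_v\varphi)=H_{h'}\varphi\,ds
+\sum_i\big(H_vA_i\varphi+R(v,e_i)^*\varphi\big)\circ dz^i .
\]
\end{lemma}

\begin{proof}
The quantity $H_v\varphi$ is linear in $v$. By the product rule,
\eqref{e.development} and \eqref{e.tangent},
\[
d(H_v\varphi)=H_{h'}\varphi\,ds
+\sum_i\big(H_{T(e_i,v)}\varphi+A_iH_v\varphi\big)\circ dz^i .
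\]
By \eqref{e.structure}, $A_iH_v=H_vA_i-H_{T(e_i,v)}+R(v,e_i)^*$. The two torsion
terms cancel.
\end{proof}

\begin{proposition}\label{p.drift}
Let $z=B$. If $\psi(s,y)$ is smooth on a time interval times $\M$, then on that
interval
\[
d(H_v\psi)=\sum_iH_vA_i\psi\,dB^i
+\Big(H_k\psi+H_v\big(\partial_s+\tfrac12L\big)\psi\Big)ds .
\]
\end{proposition}

\begin{proof}
Dependence on $s$ only adds the term $H_v\partial_s\psi\,ds$, so assume that $\psi$
does not depend on $s$. Since $Q^*\psi=0$, Lemma \ref{l.key} with $\varphi=\psi$
gives
\[
d(H_v\psi)=H_{h'}\psi\,ds+\sum_iH_vA_i\psi\circ dB^i .
\]
The It\^o correction is read off from the same lemma with $\varphi=A_i\psi$:
\[
\frac12\sum_id\langle H_vA_i\psi,B^i\rangle
=\frac12\sum_i\big(H_vA_i^2\psi+R(v,e_i)^*A_i\psi\big)ds
=\frac12\big(H_vL\psi+H_{\Ric\,v}\psi\big)ds .
\]
The last equality uses \eqref{e.rotation}. Finally, $\Ric_Uv=\Ric_Uh$ by Lemma
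\ref{l.basic}.
\end{proof}

\section{Integration by parts formula}\label{s.IBP}

\subsection{The backward equation}

We use one classical fact \cite[Chapter V, Section 3]{IW}. Consider a Stratonovich
equation with smooth vector fields on a compact manifold, and let $X^y$ be its
solution started at $y$. For smooth $f$, the function $\E f(X^y_s)$ is smooth in
$(s,y)$, up to $s=0$, and solves Kolmogorov's equation. No ellipticity is required.

Apply this on $\M^{j-1}\times P$ to \eqref{e.development} with $z=B$, keeping the
first $j-1$ coordinates fixed. For $f\in C^\infty(\M^j)$, the function
$\E f(y_1,\dots,y_{j-1},\pi U^u_s)$ depends on the initial frame $u$ only through
$\pi(u)$. Indeed, changing $u$ within its fiber amounts to rotating $B$. Reversing
time, we obtain on any time interval a smooth solution of
\begin{equation}\label{e.backward}
\big(\partial_s+\tfrac12L_{y_j}\big)\psi(s,y_1,\dots,y_j)=0
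\end{equation}
with terminal value $f$.

\subsection{Proof of Theorem \ref{intro 1}}

Let $F=f(W_{s_1},\dots,W_{s_\ell})$. Adding a dummy variable if necessary, assume
that $0=s_0<s_1<\dots<s_\ell=1$. Put $f_\ell=f$. For $j=\ell,\dots,1$, let $\psi_j$
solve \eqref{e.backward} on $[s_{j-1},s_j]$ with terminal value $f_j$, and put
\begin{equation}\label{e.diagonal}
f_{j-1}(y_1,\dots,y_{j-1})=\psi_j(s_{j-1},y_1,\dots,y_{j-1},y_{j-1}).
\end{equation}
Here $y_0=x$, so that $f_0$ is a constant.

For $s\in[s_{j-1},s_j]$, evaluate $\psi_j$ and its derivatives at
$(s,W_{s_1},\dots,W_{s_{j-1}},W_s)$, and let $H_v$ and $A_i$ act on the last
variable. Define
\[
M_s=\psi_j,\qquad
N_s=\sum_{l<j}\langle d_l\psi_j,U_{s_l}v_{s_l}\rangle+H_{v_s}\psi_j,\qquad
\xi_s=(A_1\psi_j,\dots,A_n\psi_j).
\]
Thus $N_s$ is the derivative of $M_s$ in the direction $v$. By \eqref{e.diagonal}
and the chain rule, the definitions of $M$ and $N$ on adjacent intervals agree at
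the common endpoint. So $M$ and $N$ are continuous, and
\[
M_0=f_0,\qquad M_1=F,\qquad N_0=0,\qquad N_1=\mathbf D_vF .
\]

On $[s_{j-1},s_j]$, the quantities $W_{s_l}$ and $U_{s_l}v_{s_l}$ with $l<j$ are
$\mathcal B_{s_{j-1}}$-measurable, so they act as constants in It\^o's formula. By
\eqref{e.backward},
\[
dM_s=\langle\xi_s,dB_s\rangle ,
\]
and $\xi$ is bounded. The terms of $N$ with $l<j$ have no drift either, because
$d_l$ commutes with $\partial_s+\frac12L_{y_j}$. By Proposition \ref{p.drift}, the
last term of $N$ has drift $H_k\psi_j=\langle\xi,k\rangle$. Hence, on $[0,1]$,
\[
dN_s=\langle\xi_s,k_s\rangle\,ds+\langle\eta_s,dB_s\rangle
\]
for an adapted process $\eta$ with $|\eta_s|\leqslant C\sup_r|v_r|$. By
\eqref{e.integrable}, the stochastic integrals of $\eta$ and $k$ are
square-integrable and centered. It\^o's isometry now gives
\[
\E(\mathbf D_vF)=\E\int_0^1\langle\xi_s,k_s\rangle\,ds
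=\E\left((F-f_0)\int_0^1\langle k_s,dB_s\rangle\right)
=\E\left(F\int_0^1\langle k_s,dB_s\rangle\right).
\]
This is the required formula.\qed

\section{Quasi-invariance of the horizontal Wiener measure}\label{s.QI}

\subsection{Framework}

In this section $h$ is a deterministic Cameron--Martin path in $\R^n$, and
$\lambda(s)=1+|h'_s|$. Let $\mathcal S$ be the set of processes
\[
z_s=\int_0^s\sigma_r\,dB_r+\int_0^sa_r\,dr,
\]
where $\sigma$ and $a$ are progressively measurable, $\sigma_s\in O(n)$, and
$|a_s|\leqslant C\lambda(s)$ for a deterministic constant $C$. By the theorems of
Novikov, Girsanov and L\'evy, such a $z$ is a Brownian motion under the equivalent
probability $\mathcal E(z)\Pb$, where
\[
\mathcal E(z)=\exp\left(-\int_0^1\langle a_s,\sigma_s\,dB_s\rangle
-\frac12\int_0^1|a_s|^2ds\right).
\]
So the law of $z$ is equivalent to $\Pb$, and a.s.\ defined maps can be composed
with $z$. As in \cite{BFG}, such maps are regarded as equivalence classes.

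For $z\in\mathcal S$, define the $\mathfrak{so}(n)$-valued process $q=q(z)$ and the
vector field $p=p(z)$ by
\begin{equation}\label{e.p}
q_s=\int_0^sR_{U_r}(h_r,\circ dz_r)\big|_{\R^n},\qquad
dp=h'\,ds+q\circ dz=q\,dz+k\,ds,\qquad p_0=0 .
\end{equation}
We call a family $\{\nu_t,\ t\in\R\}$ in $\mathcal S$ \emph{regular} if its
coefficients $\sigma,a$ are jointly measurable and $C$ can be chosen locally
uniformly in $t$. We write $\phi_\Ho:B\mapsto W$ for the It\^o map. Its a.s.\
inverse is the stochastic anti-development \cite[Section 2.3]{HsuBook}.

\begin{thm}\label{t.flow}
\leavevmode
\begin{enumerate}
\item There is a unique regular family such that
$\nu_t=B+\int_0^tp(\nu_r)\,dr$ for every $t$. It has a version for which
$t\mapsto\nu_t\in W_0(\R^n)$ is $C^1$, and the derivative is a continuous version
of $p(\nu_t)$.
\item For every $r$, almost surely, $\nu_t\circ\nu_r=\nu_{t+r}$ for all $t$.
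\item The maps $\zeta_t=\phi_\Ho\circ\nu_t\circ\phi_\Ho^{-1}$ have the same group
property. They have a version which is $C^1$ in $t$ and satisfies
\[
\frac{d\zeta_t}{dt}=\big(U\tau_h\big)\circ\phi_\Ho^{-1}\circ\zeta_t .
\]
\item The laws of $\nu_t$ and $\zeta_t$ are equivalent to $\Pb$ and $\mu_W$, with
densities $\mathcal E(\nu_{-t})$ and $\mathcal E(\nu_{-t})\circ\phi_\Ho^{-1}$
respectively.
\end{enumerate}
\end{thm}

\subsection{The linearized equation}

For $z\in\mathcal S$ and $v=\tau_h(z)$, put
\[
Q_s=\int_0^sR_{U_r}(\circ dz_r,v_r),\qquad \Xi_s=H_{v_s}+Q_s^*\in T_{U_s}P .
\]
By Lemma \ref{l.basic}, the restriction of $Q$ to $\R^n$ is $-q$.

\begin{lemma}\label{l.linear}
For every $\varphi\in C^\infty(P)$,
\[
d(\Xi\varphi)=\sum_i\big(\Xi A_i\varphi\,dz^i+A_i\varphi\,dp^i\big)
+\frac12\,\Xi\mathcal L\varphi\,ds .
\]
\end{lemma}

\begin{proof}
By the product rule and \eqref{e.structure},
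\[
d(Q^*\varphi)=\sum_i\big(R(e_i,v)^*\varphi+Q^*A_i\varphi+H_{qe_i}\varphi\big)
\circ dz^i .
\]
Adding Lemma \ref{l.key}, we obtain
\[
d(\Xi\varphi)=\sum_i\big(\Xi A_i\varphi\circ dz^i+A_i\varphi\circ dp^i\big).
\]
Apply this identity to $A_i\varphi$ as well. It shows that the It\^o correction is
$\frac12\Xi\mathcal L\varphi+\frac12\sum_{i,j}(q_{ji}+q_{ij})A_jA_i\varphi$. The
sum vanishes because $q$ is skew-symmetric.
\end{proof}

\subsection{Construction of the flow}

Fix an embedding $\iota:P\to\R^d$. For $z\in\mathcal S$, the pair $X=(U,q)$ solves
the It\^o equation
\begin{equation}\label{e.finite}
dX=\alpha(s,U)\,dz+\beta(s,U)\,ds,\qquad X_0=(u_0,0),
\end{equation}
where
\[
\alpha(s,u)e_i=\big(A_i\iota(u),R_u(h_s,e_i)|_{\R^n}\big),\qquad
\beta=\frac12\sum_iA_i(\alpha e_i).
\]
Extend the smooth functions of $u$ which occur in $\alpha$, $\beta$ and
$k(s,u)=h'_s+\frac12\Ric_uh_s$ to smooth compactly supported functions on $\R^d$.
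The coefficients of \eqref{e.finite} are then Lipschitz, so its solution is unique.

We also use the standard existence theorem for It\^o equations in a separable
Hilbert space, driven by $B$. Suppose that the coefficients are measurable in $s$,
bounded by $C\lambda(s)(1+\|X\|)$, and Lipschitz on each ball with constant a
multiple of $\lambda(s)$. Then there is a unique continuous adapted solution on
$[0,1]$. For constant $\lambda$ this is \cite[Chapter 7]{DZ} with the usual
truncation. The deterministic time change $\int_0^s\lambda^2$ reduces our case to
that one.

\begin{proof}[Proof of Theorem \ref{t.flow}]
A dot denotes $\partial_t$.

\emph{Existence.} Let $I=[-t_0,t_0]$ and $K=H^1(I;\R^d\times\mathfrak{so}(n))$.
Given $s$ and a curve $X=(U,q)\in K$, solve the linear equations
\begin{equation}\label{e.ode}
\dot\sigma=q\sigma,\quad\sigma(0)=\mathrm{Id},\qquad\qquad
\dot a=qa+k(s,U),\quad a(0)=0 .
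\end{equation}
With $\sigma$ and $a$ so defined, consider the It\^o equation in $K$
\begin{equation}\label{e.hilbert}
dX=\alpha(s,U)\,(\sigma\,dB+a\,ds)+\beta(s,U)\,ds,\qquad X_0\equiv(u_0,0).
\end{equation}
Since $q$ is skew-symmetric, $\sigma$ is orthogonal and $|a|\leqslant C\lambda(s)$,
with $C$ independent of $X$. Thus the coefficients of \eqref{e.hilbert} are bounded
by $C\lambda(s)$ pointwise in $t$, and their $t$-derivatives are bounded by
$C\lambda(s)(1+|\dot U|+|q|)$. This is linear growth in $K$. Products, composition
with smooth functions, and the solution maps of \eqref{e.ode} are Lipschitz on
bounded sets of $H^1(I)$, because $H^1(I)$ is a Banach algebra embedded in $C(I)$.
This gives the local Lipschitz condition. Hence \eqref{e.hilbert} has a unique
solution. By uniqueness, the solutions for different $t_0$ are consistent.

By \eqref{e.ode}, $\sigma$ and $a$ take values in $H^2(I)\subset C^1(I)$. Therefore
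\[
\nu=\int_0^\cdot\sigma\,dB+\int_0^\cdot a\,ds
\]
is a continuous $H^2(I)$-valued process. In particular $\nu$ and $\dot\nu$ are
jointly continuous in $(s,t)$. Bounded linear maps commute with stochastic
integrals, so we may evaluate at a fixed $t$. We find that $\{\nu_t\}$ is a regular
family with $\nu_0=B$, and that $X(t)$ solves \eqref{e.finite} with $z=\nu_t$.
Hence $X(t)=(U(\nu_t),q(\nu_t))$, and
\[
\dot\nu_t=\int_0^\cdot q\sigma\,dB+\int_0^\cdot(qa+k)\,ds=p(\nu_t).
\]

\emph{Uniqueness.} Let $\tilde\nu$ be another regular solution, with coefficients
$\tilde\sigma,\tilde a$, and let $\tilde X(t)=(U(\tilde\nu_t),q(\tilde\nu_t))$. By
\eqref{e.finite}, the second moments of $\tilde X$ are bounded on $[0,1]\times I$.
Apply the stochastic Fubini theorem to the equation for $\tilde\nu$, and compare
martingale parts and drifts. This shows that $(\tilde\sigma,\tilde a)$ agrees almost
everywhere with the solution of \eqref{e.ode} for $\tilde X$. The propagators of
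\eqref{e.ode} are orthogonal, so variation of constants gives
\[
|\sigma-\tilde\sigma|+\lambda^{-1}|a-\tilde a|\leqslant C\int_I|X-\tilde X|\,dt .
\]
By \eqref{e.finite}, the bounded function
$\Delta(s)=\E\int_I|X_s-\tilde X_s|^2dt$ therefore satisfies
$\Delta(s)\leqslant C\int_0^s\lambda^2\Delta$. Gronwall's lemma gives $\Delta=0$,
and so $\tilde\nu_t=\nu_t$. This proves (1).

\emph{Group property.} Fix $r$ and put
\[
\hat X(t)=X(t+r),\qquad \hat\sigma(t)=\sigma(t+r)\sigma(r)^{-1},\qquad
\hat a(t)=a(t+r)-\hat\sigma(t)a(r).
\]
Then $(\hat\sigma,\hat a)$ solves \eqref{e.ode} for $\hat X$, and
$d\nu_{t+r}=\hat\sigma(t)\,d\nu_r+\hat a(t)\,ds$. So $\hat X$ solves
\eqref{e.hilbert} with $B$ replaced by $\nu_r$, which is a Brownian motion under an
equivalent probability. Uniqueness gives $\hat X=X\circ\nu_r$, and (2) follows.

\emph{Generator.} Let $\alpha_1,\beta_1$ be the $\R^d$-components of
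$\alpha,\beta$. They extend $(A_i\iota)_i$ and $\frac12\mathcal L\iota$. Applying
the bounded map $\partial_t:H^1(I)\to L^2(I)$ to \eqref{e.hilbert}, we see that
$Y=\dot U$ satisfies
\[
dY=\big(\alpha_1'(U)Y\big)\,d\nu+\alpha_1(U)\,dp(\nu)+\beta_1'(U)Y\,ds,
\qquad Y_0=0 .
\]
By the stochastic Fubini theorem, for almost every $t$ a version of $Y(t)$ solves
this linear equation in $\R^d$, driven by $\nu_t$. Lemma \ref{l.linear} with
$\varphi=\iota$ and $z=\nu_t$ says that $\Xi\iota$ solves the same equation. Hence
$\dot U=\Xi$, and projecting to $\M$ gives
\begin{equation}\label{e.generator}
\partial_t\,\pi\big(U_s(t)\big)=U_s(t)\,\tau_h(\nu_t)_s
\end{equation}
for almost every $(s,t)$, almost surely. The It\^o form of the integral defining
$\tau_h(\nu_t)$ has $H^1(I)$-valued integrands, so it defines a continuous
$H^1(I)$-valued process. Thus the right side of \eqref{e.generator} is jointly
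continuous. Since $U$ is jointly continuous and absolutely continuous in $t$,
\eqref{e.generator} holds for all $(s,t)$. As
$\zeta_t=\pi(U(t))\circ\phi_\Ho^{-1}$, this and (2) prove (3).

\emph{Densities.} The equivalence of the laws holds because $\nu_t\in\mathcal S$.
For bounded measurable $G$, Girsanov's theorem and (2) give
\[
\E\,G(\nu_t)=\E\big(\mathcal E(\nu_{-t})\,G(\nu_t\circ\nu_{-t})\big)
=\E\big(\mathcal E(\nu_{-t})\,G\big).
\]
Transporting this identity by $\phi_\Ho$ proves (4).
\end{proof}

\begin{remark}[Other adapted connections]
In \cite{BFG} the generator is written as
\[
v-\int T^D(\circ dz,v)-\int\Big(\int R^D(\circ dz,v)\Big)\circ dz,
\]
for any adapted metric connection $D=\nabla+J$ with $J_X=0$ for horizontal $X$. This
is always our $p$. Indeed, $D$ and $\nabla$ give the same development $U$, and for
horizontal $X$,
\[
T^D(X,Y)=T(X,Y)-J_YX,\qquad R^D(X,Y)=R(X,Y)+(\nabla_XJ)_Y+J_{T(X,Y)} .
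\]
By \eqref{e.tangent} and the product rule, $\int R^D(\circ dz,v)=Q+J_v$. The
generator is therefore $h+\int J_v\circ dz-\int(Q+J_v)\circ dz=p$, so Theorem
\ref{t.flow} covers every such $D$.
\end{remark}

\end{document}
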